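\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{algo}{Algorithm}[section]
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\hd}{\mathrm{hd}}

\title{\bf Limit laws and validity of resampling for the square root and Procrustes tests of equality of covariance operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We develop the asymptotic theory of the tests for equal covariance operators that use the square root or the Procrustes (Bures--Wasserstein) distance. For Gaussian curves with an arbitrary trace class covariance operator, $n$ times the squared distance between two sample covariance operators converges, after subtraction of a mean that may diverge, to an explicit series of centred chi-squared variables. We then determine when the pooled bootstrap and the permutation test calibrate these statistics correctly. Over the laws with a given covariance operator and bounded standardized eighth moments, both are asymptotically exact if the eigenvalues satisfy $k^2\lambda_k\to0$. In every other case, including the covariance of Brownian motion, their asymptotic size tends to one as the moment bound grows. A vanishing ridge restores the level for every covariance operator at no cost in local power. Finally, we compute the local power, which accounts for the advantage of these distances over the Hilbert--Schmidt distance, and we treat the case of several samples.
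\end{abstract}

\section{Introduction}

Samples of curves often differ in the way they vary about their means, and comparing covariance operators has become a standard task in functional data analysis. It arises in the study of DNA minicircles \citep{pkm}, in phonetics \citep{pigoli} and in evolutionary biology \citep{cabassi}.

The first tests treated covariance operators as points of the linear space of Hilbert--Schmidt operators \citep{pkm,fremdt,boente}. Their null distributions follow from the central limit theorem, and \citet{ps} proved that a bootstrap of the pooled residuals approximates them consistently. \citet{pigoli} found that the square root and Procrustes distances give more powerful tests and, having no null distribution for them, used permutations. \citet{cabassi} extended that test to several samples. They also obtained good simulation results for the pooled bootstrap with the square root distance, and left its justification as an open problem. The Procrustes distance was later identified with the Wasserstein distance between Gaussian measures, which led to further permutation tests \citep{mpz19,mpz24}.

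The theory of these statistics has, to our knowledge, remained finite dimensional. \citet{rippl} derived the null limit of the Procrustes statistic for nonsingular matrices of fixed size by a second order delta method. \citet{chen} gave sharp bounds, in terms of the dimension, for the bias and variance of the plug-in Procrustes distance. The infinite dimensional limit theorems of \citet{sp} concern barycentres of directly observed operators, which is a different problem. The delta method does not extend to functional data, because the Hessian of the squared distance is unbounded and sample covariance operators have finite rank.

Here we supply the infinite dimensional theory. Consider two independent samples of curves,
\[
x_1,\dots,x_n\sim P_1,\qquad x_{n+1},\dots,x_{2n}\sim P_2,
\]
with arbitrary means and with sample covariance operators $S_1,S_2$. The null hypothesis is that $P_1$ and $P_2$ have the same covariance operator $\Sigma$, with eigenvalues $\lambda_1\ge\lambda_2\ge\cdots$. It does not require the two laws to be equal. The statistic is
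\[
T=n\,d^2(S_1,S_2),
\]
where $d$ is either of the two distances.

Theorem \ref{thm:limit} shows that, for Gaussian curves, $T-\E T$ has a limit law for every $\Sigma$, even though $T$ is bounded in probability only when $\sum_kk\lambda_k<\infty$. Theorem \ref{thm:dich} answers the question of \citet{cabassi}: the bootstrap has the correct asymptotic size, over laws with bounded standardized moments, if and only if $k^2\lambda_k\to0$. The same condition is necessary and sufficient for the permutation test. Thus the familiar robustness of balanced permutation tests to unequal distributions \citep{romano,chung} breaks down at the roughness of Brownian motion. Proposition \ref{prop:gauss} gives a fixed Gaussian law under which the bootstrap rejects a true hypothesis with probability tending to one. Theorem \ref{thm:ridge} repairs both tests for all $\Sigma$.

Some of these phenomena have precedents. Centred chi-squared series with a divergent centring occur for Wasserstein distances on the line \citep{dgu}, and \citet{ekp} found that the bootstrap fails for eigenvalues of large covariance matrices. Our use of a variance inequality to control a remainder follows an idea of \citet{dl}.

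\section{Distance-based tests for covariance operators}

\subsection{The square root and Procrustes metrics}

The curves take values in a real separable Hilbert space. The centred curves lie in the closure of the range of $\Sigma$, so we take $\Sigma$ to be injective. Its rank may be finite, but we assume that it is at least two. Let $e_k$ be its eigenfunctions, let $\Pi_m$ be the projection onto the first $m$ of them, and put $\tau_m=\sum_{k>m}\lambda_k$ and $Z_{jk}=\langle e_j,Ze_k\rangle$. The operator, Hilbert--Schmidt and trace norms are $\|\cdot\|$, $\|\cdot\|_2$ and $\|\cdot\|_1$. Positive constants $c,C$ may change from line to line.

For positive trace class operators $A,B$ the two distances are
\[
d_R(A,B)=\|A^{1/2}-B^{1/2}\|_2,\qquad d_P(A,B)=\inf_{U\text{ unitary}}\|A^{1/2}-B^{1/2}U\|_2 .
\]
In both cases $d^2(A,B)=\tr A+\tr B-2\F(A,B)$, where
\[
\F_R(A,B)=\tr(A^{1/2}B^{1/2})\le\F_P(A,B)=\|A^{1/2}B^{1/2}\|_1 .
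\]
Hence $d_P\le d_R$. We shall use the following known facts.

First, $\F_P(XX^\top,YY^\top)=\|X^\top Y\|_1$ and, by the inequality of \citet{ay},
\begin{equation}\label{eq:ay}
d(XX^\top,YY^\top)\le\sqrt2\,\|X-Y\|_2 .
\end{equation}
Second, $\F_R$ and $\F_P$ are nonnegative, homogeneous of degree one and jointly concave \citep{lieb,uhlmann}. Therefore $\F$ is increasing in each argument, and $d^2$ is jointly convex and subadditive. Also, $d^2$ is additive over orthogonal direct sums. It does not increase when the off-diagonal blocks of both arguments are deleted, since deletion is an average of two unitary conjugations.

The local form of the distances is described by
\[
\phi_R(x,y)=(\sqrt x+\sqrt y)^2,\qquad \phi_P(x,y)=2(x+y).
\]
Both are at least $\max(x+y,4\sqrt{xy})$. For positive definite matrices $A,B$ and $0<s<1$, define
\[
\mathcal L^s_{A,B}Z=sAZ+(1-s)ZB,\qquad q^s_{A,B}(H)=\langle H,(\mathcal L^s_{A,B})^{-1}H\rangle .
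\]

\begin{lemma}\label{lem:det}
(i) Let $A,B$ be positive definite matrices, $H=A-B$ and $C_u=uA+(1-u)B$. Then
\begin{gather*}
d_R^2(A,B)=\frac2\pi\int_0^1q^s_{A,B}(H)\sqrt{s(1-s)}\,ds,\\
\frac14\,q^{1/2}_{C_{1/2},C_{1/2}}(H)\le d_P^2(A,B)\le\frac14\int_0^1q^{1/2}_{C_u,C_u}(H)\,du .
\end{gather*}
(ii) For positive semidefinite matrices $A,B$, for $\rho>0$ and for either distance,
\[
0\le d^2(A,B)-d^2(A+\rho,B+\rho)\le\rho\tr\big[(A+B)\{(A+\rho)^{-1}+(B+\rho)^{-1}\}\big].
\]
\end{lemma}

\begin{proof}
Let $(\alpha_j,u_j)$ and $(\beta_k,v_k)$ be the eigenpairs of $A$ and $B$. Then
\[
d_R^2=\sum_{j,k}(\sqrt{\alpha_j}-\sqrt{\beta_k})^2\langle u_j,v_k\rangle^2,\qquad \langle u_j,Hv_k\rangle=(\alpha_j-\beta_k)\langle u_j,v_k\rangle .
\]
The first formula in (i) follows from
\begin{equation}\label{eq:semi}
\frac2\pi\int_0^1\frac{\sqrt{s(1-s)}}{sx+(1-s)y}\,ds=\frac1{\phi_R(x,y)} .
\end{equation}
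The upper bound for $d_P^2$ is the energy of the path $C_u$ in the Riemannian metric that induces $d_P$ \citep{bjl}. For the lower bound, choose $X,Y$ with $XX^\top=A$, $YY^\top=B$ and $\|X-Y\|_2=d_P$, and put $M=(X+Y)/2$. Then $H=(X-Y)M^\top+M(X-Y)^\top$ and $MM^\top\preceq C_{1/2}$. For symmetric $Z$ this gives
\[
\langle Z,H\rangle=2\langle ZM,X-Y\rangle\le d_P^2+\tr(ZC_{1/2}Z),
\]
and it remains to optimize over $Z$.

The first inequality in (ii) is subadditivity. For $d_R$, the second is obtained by summing
\[
2\sqrt{(\alpha+\rho)(\beta+\rho)}-2\sqrt{\alpha\beta}-2\rho\le\frac{2\rho(\alpha+\beta)}{\sqrt{(\alpha+\rho)(\beta+\rho)}}\le\rho(\alpha+\beta)\Big(\frac1{\alpha+\rho}+\frac1{\beta+\rho}\Big)
\]
against $\langle u_j,v_k\rangle^2$. For $d_P$, put $A_t=A+t$ and $B_t=B+t$. The gradient of $2\F_P$ in its first argument is $A_t^{-1}\#B_t$, where $\#$ is the matrix geometric mean. Since $\tr(X\#Y)\le\tr(X^{1/2}Y^{1/2})$ for positive definite $X,Y$ \citep{bgj},
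\[
\partial_t\,2\F_P(A_t,B_t)\le\tr(A_t^{-1/2}B_t^{1/2}+B_t^{-1/2}A_t^{1/2})=\partial_t\,2\F_R(A_t,B_t).
\]
Integrating over $(0,\rho)$ shows that the difference in (ii) is no larger for $d_P$ than for $d_R$.
\end{proof}

\subsection{Permutation and bootstrap tests}

Let $r_i$ be the curve $x_i$ minus the sample mean of its group. For nonnegative weights $a=(a_i)$ with sum $n$, put
\[
\bar r_a=\frac1n\sum_ia_ir_i,\qquad S_a=\frac1n\sum_ia_i(r_i-\bar r_a)\otimes(r_i-\bar r_a).
\]
For $\rho\ge0$ put $T_\rho(a,b)=n\,d^2(S_a+\rho,S_b+\rho)$. This is computed on any finite dimensional subspace containing the residuals, and the choice of subspace does not matter. If $a^0,b^0$ are the indicators of the two groups, then $T=T_0(a^0,b^0)$.

\begin{algo}[Resampling test with ridge $\rho\ge0$]\label{algo}\hfill
\begin{enumerate}
\item Draw weights $a,b$ independently of the data. For the \emph{permutation test}, $a$ is the indicator of a uniformly chosen set of $n$ indices and $b_i=1-a_i$. For the \emph{bootstrap test}, $a$ and $b$ are independent multinomial vectors, each with $n$ trials and $2n$ equally likely cells.
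\item Compute the $p$-value $\hat p=\PP\{T_\rho(a,b)\ge T_\rho(a^0,b^0)\mid x_1,\dots,x_{2n}\}$.
\item Reject if $\hat p\le\alpha$, where $0<\alpha<1$.
\end{enumerate}
\end{algo}

With $\rho=0$, these are the pairwise permutation test of \citet{cabassi} and the bootstrap of \citet{ps} applied to $T$, without Monte Carlo error. Neither depends on the population means, so these are set to zero in the proofs.

\section{Null distribution for Gaussian curves}

Let $\xi_{jk}$, $j\le k$, be independent standard normal variables, and define
\[
W=\sum_{j\le k}\omega_{jk}(\xi_{jk}^2-1),\qquad\omega_{jk}=\frac{4\lambda_j\lambda_k}{\phi(\lambda_j,\lambda_k)} .
\]
Since $\omega_{jk}^2\le\lambda_j\lambda_k$, the series converges in $L^2$ for every trace class $\Sigma$.

\begin{theorem}\label{thm:limit}
Let $P_1,P_2$ be Gaussian with covariance operator $\Sigma$, and let $d$ be either distance.
\begin{enumerate}
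\item[(a)] There is a universal $c>0$ such that, for $n\ge2$,
\[
c\sum_k\lambda_k\min(k,n)\le\E T\le4\sum_k\lambda_k\min(k,n).
\]
\item[(b)] As $n\to\infty$, $T-\E T$ converges in distribution to $W$.
\end{enumerate}
\end{theorem}

For Brownian motion $\lambda_k\asymp k^{-2}$, so $\E T\asymp\log n$. If $\lambda_k\asymp k^{-\beta}$ with $1<\beta<2$, then $\E T\asymp n^{2-\beta}$. In all cases the fluctuations are of order one.

\begin{proof}[Proof of (a)]
Write $nS_g=\Sigma^{1/2}G_gG_g^\top\Sigma^{1/2}$, where $G_1,G_2$ are independent standard Gaussian arrays with $\nu=n-1$ columns. Bartlett's decomposition gives $G_gG_g^\top=L_gL_g^\top$, where row $k$ of $L_g$ has $\min(k,\nu)$ nonzero entries. Each is a normal or chi variable of variance at most one. By \eqref{eq:ay}, $\E T\le2\E\|\Sigma^{1/2}(L_1-L_2)\|_2^2$, which gives the upper bound.

For the lower bound it suffices to consider $d_P$, for which
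\[
T=\tr(G_1^\top\Sigma G_1)+\tr(G_2^\top\Sigma G_2)-2\|G_1^\top\Sigma G_2\|_1 .
\]
This is superadditive in $\Sigma=\sum_k(\lambda_k-\lambda_{k+1})\Pi_k$. By summation by parts, it is enough to prove $\E T\ge ck\min(k,\nu)$ when $\Sigma=I_k$. In that case put $S=G_1G_1^\top/\nu$. Convexity gives $\E T\ge\nu\,\E\|S^{1/2}-I_k\|_2^2$. If $k>2\nu$, then $S$ has at least $k/2$ zero eigenvalues and we are done. If $k\le2\nu$, then
\[
\E\|S^{1/2}-I_k\|_2^2\ge\E\frac{\|S-I_k\|_2^2}{(1+\|S\|^{1/2})^2}\ge\frac{(\E\|S-I_k\|_2)^2}{\E(1+\|S\|^{1/2})^2}\ge\frac{ck^2}\nu .
\]
The last step uses $\E\|S\|\le C$, the identity $\E\|S-I_k\|_2^2=k(k+1)/\nu$, and the equivalence of moments of Gaussian polynomials.
\end{proof}

\begin{proof}[Proof of (b)]
Let $T^{(m)}=n\sum_{j,k\le m}(S_1-S_2)_{jk}^2/\phi(\lambda_j,\lambda_k)$. By the central limit theorem, $T^{(m)}-\E T^{(m)}$ converges in law to the part of $W$ with $k\le m$. It therefore suffices to prove that
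\begin{equation}\label{eq:var}
\limsup_{n\to\infty}\Var(T-T^{(m)})\le C\tau_m\tr\Sigma .
\end{equation}
We do this by comparing the gradients of $T$ and $T^{(m)}$.

\emph{Step 1: Poincar\'e's inequality.} Replace $S_1,S_2$ by $A=\Pi_p(S_1+\delta)\Pi_p$ and $B=\Pi_p(S_2+\delta)\Pi_p$. Here $p=p_n$ tends to the rank of $\Sigma$ and $\delta=\delta_n>0$. We choose them so that $p\delta\to0$ and $T$ changes by $o(1)$ in $L^2$. Then $A,B\to\Sigma$ in norm, in probability. With $H=A-B$, the sequence $\sqrt nH$ is tight in Hilbert--Schmidt norm and has bounded fourth moments. Moreover $d(A,B)\to0$ in $L^4$, because $\E T=o(n)$ and $\tr(A+B)$ has bounded moments of every order.

On the range of $\Pi_p$, let $N$ be the gradient of $d^2(A,B)$ in $A$. Let $N_m$ have entries $2H_{jk}/\phi(\lambda_j,\lambda_k)$ for $j,k\le m$, and zero otherwise. The Gaussian Poincar\'e inequality and the symmetry between the samples give
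\[
\Var(T-T^{(m)})\le8n\,\E\tr\{\Sigma(N-N_m)A(N-N_m)\}.
\]

Let $\eta\in[0,\lambda_1]$ be the least nonnegative number with $\Pi_p\Sigma\Pi_p\preceq2A+\eta$. Take $\rho=C\tr\Sigma/n$ with $C$ large. The curves transformed by $(\Sigma+\rho)^{-1/2}$ have a covariance of norm at most one and trace at most $n/C$. By the Gaussian concentration bound of \citet{kl}, their sample covariance is within $1/2$ of it in norm, with probability at least $1-e^{-cn}$ for large $n$. On that event $\eta\le\rho$. Hence $n\eta$ is bounded in $L^2$. With $J=A^{1/2}NA^{1/2}$ we obtain
\begin{equation}\label{eq:poinc}
\Var(T-T^{(m)})\le16n\,\E\|J-A^{1/2}N_mA^{1/2}\|_2^2+8\,\E\big[n\eta\,\|(N-N_m)A^{1/2}\|_2^2\big].
\end{equation}

\emph{Step 2: the gradient.} For a bounded function $\psi$ of two variables, let $\psi[A,B]$ be the map that multiplies each entry $\langle u_j,Zv_k\rangle$ of $Z$ by $\psi(\alpha_j,\beta_k)$, with eigenpairs as in Lemma \ref{lem:det}. Its norm on the Hilbert--Schmidt operators is at most $\sup|\psi|$.

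If $\psi$ is continuous on $(0,\infty)^2$ and $A,B\to\Sigma$ in norm, then $\psi[A,B]\to\psi[\Sigma,\Sigma]$ strongly. Indeed, the joint spectral measure of $e_j\otimes e_k$ under left multiplication by $A$ and right multiplication by $B$ converges to the point mass at $(\lambda_j,\lambda_k)$. The convergence is uniform on compact sets. So on a tight sequence we may replace $\psi[A,B]$ by $\psi[\Sigma,\Sigma]$, with an error $o_P(1)$.

Put $\Delta=A^{1/2}-B^{1/2}$, $V=A^{1/2}\Delta$ and $\psi(x,y)=\sqrt x/(\sqrt x+\sqrt y)$. From $H=A^{1/2}\Delta+\Delta B^{1/2}$ we get $V=\psi[A,B]H$.

For $d_R$, the gradient solves $A^{1/2}N+NA^{1/2}=2\Delta$. Therefore
\[
NA^{1/2}=2(1-\psi)[A,A]\Delta,\qquad J=2(1-\psi)[A,A]V .
\]

For $d_P$, let $B^{1/2}A^{1/2}=UK$ be the polar decomposition. Then $N=I-A^{-1/2}KA^{-1/2}$, so that $\|NA^{1/2}\|_2=d_P(A,B)$ and $J=A-K$. We have
\[
AJ+JK=A^2-K^2=A^{1/2}HA^{1/2}=AV^\top+VUK .
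\]
With $\chi(x,y)=x/(x+y)$ this reads
\[
J=\chi[A,K]V^\top+(1-\chi)[A,K](VU).
\]
Both $K$ and $UK$ converge to the injective operator $\Sigma$. Hence the contractions $U$ and $U^\top$ converge strongly to $I$, and $\sqrt n\|VU-V\|_2\to0$ in probability.

The multipliers obtained in the limit are
\[
2\psi(1-\psi)=\frac{2\sqrt{xy}}{\phi_R(x,y)},\qquad\chi(1-\psi)+(1-\chi)\psi=\frac{2\sqrt{xy}}{\phi_P(x,y)} .
\]
Let $\Psi=(2\sqrt{xy}/\phi)[\Sigma,\Sigma]$, which has norm at most $1/2$. For both distances we have shown that
\[
\|NA^{1/2}\|_2\le2d(A,B),\qquad\|J\|_2\le2\|H\|_2,\qquad\sqrt n\|J-\Psi H\|_2\to0\ \text{ in probability}.
\]
By the second inequality, the convergence also holds in $L^2$.

\emph{Step 3: conclusion.} The last term of \eqref{eq:poinc} tends to zero by the Cauchy--Schwarz inequality. For fixed $m$ we also have $\sqrt n\|A^{1/2}N_mA^{1/2}-\Psi(\Pi_mH\Pi_m)\|_2\to0$ in $L^2$. Finally,
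\[
n\,\E\|H-\Pi_mH\Pi_m\|_2^2\le C\sum_{\max(j,k)>m}\lambda_j\lambda_k\le C\tau_m\tr\Sigma .
\]
This proves \eqref{eq:var}.
\end{proof}

\section{Validity of the resampling tests}

\subsection{A necessary and sufficient condition}

For $\kappa\ge2$, let $\mathcal P(\Sigma,\kappa)$ be the class of laws with covariance operator $\Sigma$ such that
\[
\E\langle x-\E x,v\rangle^8\le\kappa^8\langle v,\Sigma v\rangle^4\qquad\text{for all }v .
\]
It contains the Gaussian laws with covariance $\Sigma$. The principal component scores need not be independent.

\begin{theorem}\label{thm:dich}
Consider either distance and either test of Algorithm \ref{algo}, with $\rho=0$.
\begin{enumerate}
\item[(a)] If $k^2\lambda_k\to0$, then for every $\kappa$
\begin{equation}\label{eq:exact}
\lim_{n\to\infty}\ \sup_{P_1,P_2\in\mathcal P(\Sigma,\kappa)}\big|\PP(\hat p\le\alpha)-\alpha\big|=0 .
\end{equation}
\item[(b)] If $k^2\lambda_k\not\to0$, there is a constant $C$, depending only on $\Sigma$, such that
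\[
\limsup_{n\to\infty}\ \sup_{P_1,P_2\in\mathcal P(\Sigma,\kappa)}\PP(\hat p\le\alpha)\ge1-\frac C{\alpha\sqrt\kappa}.
\]
For the bootstrap this remains true when the supremum is restricted to $P_1=P_2$.
\end{enumerate}
\end{theorem}

A small ridge removes the condition on the eigenvalues.

\begin{theorem}\label{thm:ridge}
Let $\rho_n\to0$ and $\liminf n^{1/3}\rho_n>0$. Then, for every trace class $\Sigma$, every $\kappa$ and either distance, both tests of Algorithm \ref{algo} with $\rho=\rho_n$ satisfy \eqref{eq:exact}.
\end{theorem}

The statistic may diverge even under Theorem \ref{thm:dich}(a). The proofs therefore need an approximation with absolute error $o_P(1)$, and not merely a small relative error.

\subsection{Quadratic approximation}\label{sec:quad}

In this subsection all constants depend only on $\kappa$. Call a deterministic weight vector \emph{admissible} if $a_i\ge0$, $\sum_ia_i=n$ and $\sum_ia_i^4\le7n$. H\"older's inequality then gives $\sum_ia_i^2\le2n$. Permutation weights are admissible. Bootstrap weights are admissible with probability tending to one, since $n^{-1}\sum_ia_i^4\to49/8$ in probability.

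Expanding the sample means gives
\begin{equation}\label{eq:F}
S_a=\frac1n\sum_ia_i\,x_i\otimes x_i+F_a,\qquad F_a=\frac1n\sum_lf_l\otimes\tilde f_l .
\end{equation}
The last sum has a bounded number of terms, and each $f_l$ and $\tilde f_l$ has the form $f=\sum_i\theta_ix_i$ with deterministic coefficients satisfying $\sum_i\theta_i^2\le C$. By the Marcinkiewicz--Zygmund and Minkowski inequalities, such an $f$ satisfies
\begin{equation}\label{eq:mom}
(\E\|Rf\|^8)^{1/4}\le C\tr(R\Sigma R^\top)
\end{equation}
for every bounded operator $R$. Convex combinations of $S_a$ and $S_b$ are again of the form \eqref{eq:F}. Define
\[
D(z)=\sum_k\frac{\lambda_k}{\lambda_k+z},\qquad\varepsilon_n(\rho)=\frac1{\sqrt n}\sup_{0<u\le1}u\sum_k\lambda_k\{1+D(u\lambda_k+\rho)\}^{3/2}.
\]

The first lemma is a one-sided bound on $S_a$. Its proof is the PAC-Bayesian argument of \citet{oliveira}, adapted to weights.

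\begin{lemma}\label{lem:low}
In any finite dimension, for admissible $a$ and $\rho>0$, we have $S_a+\rho\succeq\frac12(\Sigma+\rho)$ except on an event of probability at most $C\{1+D(\rho)\}/n$.
\end{lemma}

\begin{proof}
Let $y_i=(\Sigma+\rho)^{-1/2}x_i$. These vectors have covariance $\Gamma\preceq I$, with $\tr\Gamma=D(\rho)$. Put $\hat\Gamma=n^{-1}\sum_ia_iy_iy_i^\top$, $\eta=1/(104\kappa^4)$ and $\beta=\eta^2n$. We may assume $D(\rho)\le\beta$, since otherwise the bound is trivial.

For $Y\ge0$ we have $\E e^{-Y}\le\exp(-\E Y+\E Y^2/2)$. Hence, for each vector $\theta$, the variable
\[
Y(\theta)=\eta n\,\theta^\top(\Gamma-\hat\Gamma)\theta-\eta^2\kappa^4n\,(\theta^\top\Gamma\theta)^2
\]
satisfies $\E e^{Y(\theta)}\le1$. By Markov's inequality, with probability at least $1-e^{-\beta/2}$ the integral of $e^{Y}$ against $N(0,I/\beta)$ is at most $e^{\beta/2}$. For a unit vector $v$, the relative entropy of $N(v,I/\beta)$ with respect to $N(0,I/\beta)$ is $\beta/2$. On the same event, the variational formula for entropy shows that the mean of $Y$ under $N(v,I/\beta)$ is at most $\beta$, for all unit $v$. Under this law the mean of $(\theta^\top\Gamma\theta)^2$ is at most $3(1+\tr\Gamma/\beta)^2\le12$. Thus
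\[
v^\top(\Gamma-\hat\Gamma)v\le\beta^{-1}\tr(\hat\Gamma-\Gamma)+12\kappa^4\eta+\eta\le\beta^{-1}\tr(\hat\Gamma-\Gamma)+\tfrac18 .
\]
Since $\Var(\tr\hat\Gamma)\le C\beta^2/n$, we get $\hat\Gamma\succeq\Gamma-\frac14I$ with probability at least $1-C/n$. By \eqref{eq:mom}, the norm of $(\Sigma+\rho)^{-1/2}F_a(\Sigma+\rho)^{-1/2}$ exceeds $1/4$ with probability at most $CD(\rho)/n$. The two bounds give the claim.
\end{proof}

Let $w=a-b$ and $\zeta_i=x_i\otimes x_i-\Sigma$. Define
\begin{gather*}
\langle Y,Z\rangle_\rho=\sum_{j,k}\frac{Y_{jk}Z_{jk}}{\phi(\lambda_j+\rho,\lambda_k+\rho)},\\
\mu_\rho(w)=\frac1n\sum_iw_i^2\,\E\langle\zeta_i,\zeta_i\rangle_\rho,\qquad U_\rho(w)=\frac1n\sum_{i\ne l}w_iw_l\langle\zeta_i,\zeta_l\rangle_\rho .
\end{gather*}
Minkowski's inequality gives
\begin{equation}\label{eq:diag}
\big(\E\langle\zeta_i,\zeta_i\rangle_\rho^2\big)^{1/2}\le C\sum_k\lambda_kD(\lambda_k+\rho)\le C\sqrt n\,\varepsilon_n(\rho).
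\end{equation}

\begin{proposition}\label{prop:quad}
For admissible $a,b$, for $\rho,t>0$ and for either distance,
\begin{align}
\PP\{|T_0(a,b)-T_\rho(a,b)|>t\}&\le C\Big\{\frac{1+D(\rho)}n+\frac{n\rho D(\rho)}t\Big\},\label{eq:q1}\\
\PP\{|T_\rho(a,b)-\mu_\rho(w)-U_\rho(w)|>t\}&\le C\Big\{\frac{1+D(\rho)}n+\frac{\varepsilon_n(\rho)}t\Big\}.\label{eq:q2}
\end{align}
\end{proposition}

\begin{proof}
The statistics are continuous functions of the Gram matrix of the curves, and projecting by $\Pi_p$ does not increase $D$ or $\varepsilon_n$. Letting $p\to\infty$, we see that it suffices to work in finite dimension. We may also assume $D(\rho)\le n$. Let $\mathcal G$ be the event on which Lemma \ref{lem:low} holds for both $a$ and $b$.

On $\mathcal G$, Lemma \ref{lem:det}(ii) bounds $|T_0-T_\rho|$ by $4n\rho\tr\{(S_a+S_b)(\Sigma+\rho)^{-1}\}$. This has mean at most $Cn\rho D(\rho)$, which proves \eqref{eq:q1}.

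For \eqref{eq:q2}, put $H=S_a-S_b$ and $H^0=n^{-1}\sum_iw_i\zeta_i$. Since $\sum_iw_i=0$, we have $H=H^0+F_a-F_b$. Let $A,B$ be deterministic convex combinations of $S_a,S_b$. We claim that
\begin{equation}\label{eq:claim}
n\,\E\Big[1_{\mathcal G}\,\big|q^s_{A+\rho,B+\rho}(H)-q^s_{\Sigma+\rho,\Sigma+\rho}(H^0)\big|\Big]\le\frac{C\varepsilon_n(\rho)}{s(1-s)} .
\end{equation}
The function $\{s(1-s)\}^{-1/2}$ is integrable. So \eqref{eq:claim}, Lemma \ref{lem:det}(i) and \eqref{eq:semi} give, for both distances,
\[
\E\big[1_{\mathcal G}\,|T_\rho-n\langle H^0,H^0\rangle_\rho|\big]\le C\varepsilon_n(\rho).
\]
The off-diagonal part of $n\langle H^0,H^0\rangle_\rho$ is $U_\rho(w)$. Its diagonal part has mean $\mu_\rho(w)$ and, by \eqref{eq:diag}, standard deviation at most $C\varepsilon_n(\rho)$. Thus \eqref{eq:q2} follows from \eqref{eq:claim}, which we now prove.

\emph{Step 1: reduction to columns.} Let $\mathcal M=\mathcal L^s_{\Sigma+\rho,\Sigma+\rho}$ and $Z=\mathcal M^{-1}H$. Write $\mathcal L^s_{A+\rho,B+\rho}=\mathcal M+\mathcal E$, where $\mathcal E=\mathcal E_1+\mathcal E_2$, $\mathcal E_1Y=s(A-\Sigma)Y$ and $\mathcal E_2Y=(1-s)Y(B-\Sigma)$. The resolvent identity gives
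\[
\langle H,(\mathcal M+\mathcal E)^{-1}H\rangle-\langle H,\mathcal M^{-1}H\rangle=-\langle Z,\mathcal EZ\rangle+\langle\mathcal EZ,(\mathcal M+\mathcal E)^{-1}\mathcal EZ\rangle .
\]
On $\mathcal G$ we have $\mathcal M+\mathcal E\succeq\mathcal M/2$. The right side is then bounded in absolute value by
\begin{equation}\label{eq:res}
\sum_{l=1,2}\big\{|\langle Z,\mathcal E_lZ\rangle|+4\|\mathcal M^{-1/2}\mathcal E_lZ\|_2^2\big\}.
\end{equation}
Transposition exchanges the two values of $l$ and replaces $s$ by $1-s$, so we treat only $l=1$.

The map $\mathcal M$ acts on column $k$ as the matrix $M_k=s\Sigma+(1-s)\lambda_k+\rho$. Put
\[
v_k=M_k^{-1/2}He_k,\qquad E_k=sM_k^{-1/2}(A-\Sigma)M_k^{-1/2},\qquad\sigma_k=\tr(s\Sigma M_k^{-1}).
\]
Then $\sigma_k\le D((1-s)\lambda_k+\rho)\le n$, and
\[
\langle H,\mathcal M^{-1}H\rangle=\sum_k\|v_k\|^2,\qquad\langle Z,\mathcal E_1Z\rangle=\sum_k\langle v_k,E_kv_k\rangle,\qquad\|\mathcal M^{-1/2}\mathcal E_1Z\|_2^2=\sum_k\|E_kv_k\|^2 .
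\]

\emph{Step 2: moments of one column.} Fix $k$, drop it from the notation, and let $a$ now denote the admissible weights of $A$. The vectors $y_i=s^{1/2}M^{-1/2}x_i$ have covariance $\Gamma\preceq I$ with trace $\sigma$. Put
\[
z_i=\lambda^{-1/2}\langle x_i,e_k\rangle,\qquad Y_i=y_iy_i^\top-\Gamma,\qquad V_i=z_iy_i-\E z_iy_i .
\]
The moment assumption gives $\|\E Y_i^2\|\le C\sigma$, $\E\|Y_i\|_2^4\le C\sigma^4$ and $\E\|V_i\|^4\le C\sigma^2$. According to \eqref{eq:F}, split $E=E^0+E^F$ and $v=v^0+v^F$, where
\[
E^0=\frac1n\sum_ia_iY_i,\qquad v^0=\sqrt{\frac\lambda s}\;\frac1n\sum_iw_iV_i .
\]
Fourth moments of sums of independent vectors, together with \eqref{eq:mom}, yield
\begin{equation}\label{eq:four}
\begin{aligned}
(\E\|v^0\|^4)^{1/2}&\le\frac{C\lambda\sigma}{sn},&\qquad(\E\|v^F\|^4)^{1/2}&\le\frac{C\lambda\sigma}{sn^2},\\
(\E\|E^0\|^4)^{1/2}&\le\frac{C\sigma^2}n,&(\E\|E^F\|^4)^{1/2}&\le\frac{C\sigma^2}{n^2}.
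\end{aligned}
\end{equation}

The product $E^0v^0$ needs a better bound than \eqref{eq:four} provides. Consider $\sum_{i,j}a_iw_jY_iV_j$. The terms with $i\ne j$ are orthogonal unless they involve the same pair of indices, and
\[
\E\|Y_iV_j\|^2\le\|\E Y_i^2\|\,\E\|V_j\|^2\le C\sigma^2 .
\]
Their sum therefore has second moment at most $Cn^2\sigma^2$. For $i=j$, the Cauchy--Schwarz inequality gives $\|\E Y_iV_i\|^2\le\|\E Y_i^2\|\,\E\|V_i\|^2\le C\sigma^2$ and $\E\|Y_iV_i\|^2\le C\sigma^3$. The diagonal sum thus has second moment at most $C(n^2\sigma^2+n\sigma^3)\le Cn^2\sigma^2$. Bounding $E^Fv$ and $E^0v^F$ by \eqref{eq:four}, and using $\sigma\le n$, we find
\[
\E\|Ev\|^2\le\frac{C\lambda\sigma^2}{sn^2}.
\]

\emph{Step 3: summation.} By Step 2 and the Cauchy--Schwarz inequality,
\[
n\,\E\Big\{|\langle v_k,E_kv_k\rangle|+\|E_kv_k\|^2+\big|\|v_k\|^2-\|v_k^0\|^2\big|\Big\}\le\frac{C\lambda_k(1+\sigma_k)^{3/2}}{s\sqrt n}.
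\]
The sum over $k$ is at most $C\varepsilon_n(\rho)/\{s(1-s)\}$. This controls both \eqref{eq:res} and the replacement of $H$ by $H^0$, and proves \eqref{eq:claim}.
\end{proof}

Let $U_\rho^{(m)}(w)$ be defined like $U_\rho(w)$, with $\langle\cdot,\cdot\rangle_\rho$ restricted to $j,k\le m$. In particular $U^{(0)}_\rho=0$.

\begin{lemma}\label{lem:U}
For admissible $a,b$, for $\rho>0$ and for $m\ge0$, we have $\E\{U_\rho(w)-U_\rho^{(m)}(w)\}^2\le C\tau_m\tr\Sigma$.
\end{lemma}

\begin{proof}
As before, we may work in finite dimension. For coefficients $c_{jk}\ge0$ put $h_c(Y,Z)=\sum_{j,k}c_{jk}Y_{jk}Z_{jk}$. By orthogonality it suffices to bound $\E h_c(\zeta_i,\zeta_l)^2$ for $i\ne l$, where
\[
c_{jk}=\frac{1_{\max(j,k)>m}}{\phi(\lambda_j+\rho,\lambda_k+\rho)}\le\frac{1_{j>m}+1_{k>m}}{\sqrt{\lambda_j\lambda_k}} .
\]
If $\mathcal C^i$ is the covariance array of $\zeta_i$, this second moment equals $\sum c_{jk}c_{j'k'}\,\mathcal C^i_{jk,j'k'}\,\mathcal C^l_{jk,j'k'}$. By the Cauchy--Schwarz inequality we may assume that the two laws coincide. The expression is then increasing in $c$. By symmetry it is enough to treat $c_{jk}=1_{j>m}(\lambda_j\lambda_k)^{-1/2}$.

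For this choice, $h_c(\zeta_i,\zeta_l)$ is the doubly centred version of $R_mR_0$, where
\[
R_m=\sum_{j>m}\lambda_j^{-1/2}\langle x_i,e_j\rangle\langle x_l,e_j\rangle .
\]
Conditioning on $x_l$ gives $\E R_m^4\le\kappa^4\E\|(I-\Pi_m)x_l\|^4\le\kappa^8\tau_m^2$. Hence $\E R_m^2R_0^2\le\kappa^8\tau_m\tr\Sigma$.
\end{proof}

\subsection{Asymptotic exactness}\label{sec:valid}

\begin{proof}[Proof of Theorems \ref{thm:dich}(a) and \ref{thm:ridge}]
We first check that the errors in Proposition \ref{prop:quad} vanish.

For Theorem \ref{thm:dich}(a), use the auxiliary value $\rho=n^{-2}$. The assumption gives $D(z)\le Cz^{-1/2}$ for all $z>0$, and $D(z)=o(z^{-1/2})$ as $z\to0$. Hence $D(\rho)=o(n)$ and $n\rho D(\rho)\to0$. Moreover,
\[
\varepsilon_n(\rho)\le\frac C{\sqrt n}\Big\{1+\sum_k\frac{\lambda_k}{(\lambda_k+\rho)^{3/4}}\Big\}\le\frac C{\sqrt n}\Big\{1+\sum_{k\le n}\lambda_k^{1/4}+n^{3/2}\tau_n\Big\}\to0 .
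\]

For Theorem \ref{thm:ridge}, take $\rho=\rho_n$. Dominated convergence gives $zD(z)\to0$ as $z\to0$. Hence $D(\rho)=o(n^{1/3})$ and $\varepsilon_n(\rho)\le n^{-1/2}\{1+D(\rho)\}^{3/2}\tr\Sigma\to0$. Only \eqref{eq:q2} is needed in this case.

Let $w^0=a^0-b^0$, and let $w^1,w^2$ come from two independent resamples. Denote the corresponding test statistics by $T^0,T^1,T^2$. For both schemes and for each group $g$, computing means and variances shows that
\begin{equation}\label{eq:w}
\frac1n\sum_{i\in\text{group }g}w_i^lw_i^{l'}=1_{l=l'}+O_P(n^{-1/2}),\qquad l,l'\in\{0,1,2\}.
\end{equation}
Put $c_n=\mu_\rho(w^0)$. By \eqref{eq:diag} and \eqref{eq:w}, $\mu_\rho(w^l)=c_n+O_P(\varepsilon_n(\rho))$. Applying Proposition \ref{prop:quad} conditionally on the weights, we obtain
\begin{equation}\label{eq:TU}
T^l-c_n=U_\rho(w^l)+o_P(1),\qquad l=0,1,2 .
\end{equation}

Now let $P_1,P_2\in\mathcal P(\Sigma,\kappa)$ depend on $n$ in an arbitrary way. Every subsequence has a further subsequence along which the covariance arrays of $\zeta_1$ and $\zeta_{2n}$ converge entrywise. Let $\mathcal C$ be the sum of the two limits, and let $G$ be a centred Gaussian array with covariance $\mathcal C$. By \eqref{eq:w} and Lyapunov's theorem, the three matrices $n^{-1/2}\sum_iw_i^l\,\Pi_m\zeta_i\Pi_m$ converge jointly to independent copies of the leading $m\times m$ block of $G$. Apply the law of large numbers to the diagonal terms, and then let $m\to\infty$ using Lemma \ref{lem:U}. It follows that $(T^l-c_n)_{l=0,1,2}$ converges to three independent copies of
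\[
W_{\mathcal C}=\sum_{j,k}\frac{G_{jk}^2-\E G_{jk}^2}{\phi(\lambda_j,\lambda_k)},
\]
where the series is the $L^2$ limit of its square partial sums.

This limit is not degenerate. Its variance is $2\sum\mathcal C_{jk,j'k'}^2/\{\phi(\lambda_j,\lambda_k)\phi(\lambda_{j'},\lambda_{k'})\}$, and $\mathcal C\ne0$. Indeed, the first two standardized scores $z_1,z_2$ of any law in the class satisfy
\[
\sum_{j,k\le2}\Var(z_jz_k)=\E(z_1^2+z_2^2)^2-2\ge2 .
\]
Being a nonzero element of the second Wiener chaos, $W_{\mathcal C}$ has a continuous distribution function $F$.

We finish with the argument of \citet{hoeffding}. Let $F_n^*$ be the distribution function of $T^1-c_n$ given the data. The joint limit of $T^1$ and $T^2$ shows that $\E F_n^*(x)\to F(x)$ and $\E F_n^*(x)^2\to F(x)^2$. Hence $F_n^*\to F$ uniformly, in probability. Therefore $\hat p=1-F(T^0-c_n)+o_P(1)$ converges to the uniform distribution. Since the sequence of laws was arbitrary, \eqref{eq:exact} follows.
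\end{proof}

\subsection{Loss of level for rough curves}

The construction hides the higher principal components in a small fraction of the curves. The two samples then occupy almost orthogonal subspaces. Resampling destroys this orthogonality, either by placing the same curve in both groups or by mixing the two laws. As a result the resampled statistic $T^*=T_0(a,b)$ is too small.

\begin{proof}[Proof of Theorem \ref{thm:dich}(b)]
\emph{Step 1: choice of scale.} We construct a sequence of integers $h\to\infty$ such that, with $\theta=h^2\lambda_h$ and $\tau=\sum_{k>h/2}\lambda_k$,
\begin{gather}
\lambda_k\le\lambda_h(h/k)^{9/4}\quad(k\le h),\qquad\lambda_k\le\lambda_h(h/k)^{3/4}\quad(k\ge h),\label{eq:peak}\\
\theta\ge c_0>0,\qquad\sqrt h\,\tau=o(\theta).\label{eq:small}
\end{gather}
This is a variant of the classical construction of P\'olya peaks.

Let $\beta=3/2$ if $k^{3/2}\lambda_k\not\to0$, and $\beta=2$ otherwise. Choose $h_0\to\infty$ with $h_0^\beta\lambda_{h_0}\ge c_0$. Put $\gamma(x)=\min(x^{9/4},x^{3/4})$ and let $h$ maximize $\lambda_k\gamma(k/h_0)$ over $k$. The maximum exists because $k\lambda_k\to0$, and maximality implies \eqref{eq:peak}. Since $\gamma(x)\le x^\beta$, we have $h^\beta\lambda_h\ge c_0$. Also $\lambda_1(h/h_0)^{9/4}\ge c_0h_0^{-2}$, so $h\to\infty$. If $\beta=3/2$, then $\theta\ge c_0\sqrt h$ and $\tau\to0$. If $\beta=2$, then $\theta\ge c_0$ and $\sqrt h\,\tau\to0$. In both cases \eqref{eq:small} holds.

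\emph{Step 2: the laws.} We may assume that $L=\lfloor\kappa/2\rfloor$ is large, and we set $n=Lh$. Split $\Sigma=\Sigma_1+\Sigma_2+\Sigma_3$ according to the index ranges $k\le h/2$, $h/2<k\le h$ and $k>h$. We call the range of $\Sigma_1$ the \emph{head}, and its orthogonal complement the \emph{tail}. For $p\le1/4$ define
\[
P(p)=\tfrac12N(0,2\Sigma_1)+p\,N(0,\Sigma_2/p)+p\,N(0,\Sigma_3/p)+(\tfrac12-2p)\,\delta_0 .
\]
A curve drawn from the $j$th component is said to be of type $j$. The law $P(p)$ belongs to $\mathcal P(\Sigma,2p^{-3/8})$. Take $P_1=P(L^{-2})$ and $P_2=P(1/4)$. For the bootstrap we also allow $P_2=P_1$. These laws are in $\mathcal P(\Sigma,\kappa)$.

Below, stochastic orders refer to $h\to\infty$ with $L$ fixed, while the constants $C$ do not depend on $L$.

\emph{Step 3: the head.} Let $T^\hd$ and $T^{*\hd}$ be the statistics computed from the head projections of the curves. These projections have a common law in $\mathcal P(\Sigma_1,3)$. Apply Section \ref{sec:quad} to them with $\rho=n^{-3}$, noting that $D(\rho)\le h=n/L$.

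Put $\Lambda=\lambda_hh^{9/4}$. By \eqref{eq:peak}, the head satisfies $D(z)\le C(\Lambda/z)^{4/9}$. Hence
\[
\sqrt n\,\varepsilon_n(\rho)\le C\Big(1+\Lambda^{2/3}\sum_{k\le h}\lambda_k^{1/3}\Big)\le C(1+\Lambda h^{1/4})\le C\sqrt h\,\theta .
\]
So $\varepsilon_n(\rho)\le C\theta$. By \eqref{eq:diag}, $\mu_\rho(w^0)\le C\sqrt h\,\theta$ and $\E|\mu_\rho(w)-\mu_\rho(w^0)|\le C\theta$. By Lemma \ref{lem:U}, $\E|U_\rho|\le C\theta$ for admissible weights. Proposition \ref{prop:quad} now shows that, outside an event of probability at most $CL^{-1/2}+o(1)$,
\begin{equation}\label{eq:head}
|T^\hd-T^{*\hd}|\le\sqrt L\,\theta,\qquad T^{*\hd}\le C\sqrt h\,\theta .
\end{equation}

\emph{Step 4: lower bound for $T$.} Let $t_i$ be the tail projection of $x_i$. Put $A_0=\sum_{i\le n}t_i\otimes t_i$ and $B_0=\sum_{i>n}t_i\otimes t_i$. Then $\tr(A_0+B_0)=2n\tau+O_P(\sqrt n\,\tau)$. Centring at the sample means decreases these operators, and lowers their traces by $O_P(\tau)$. Deleting the off-diagonal blocks and using the monotonicity of $\F$, we get
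\begin{equation}\label{eq:lowT}
T\ge T^\hd+2n\tau-2\F(A_0,B_0)-O_P(\sqrt n\,\tau).
\end{equation}
Let $X$ and $Y$ have the $t_i$ of the first and second group as columns. Then $\F(A_0,B_0)\le\|X^\top Y\|_1\le(\operatorname{rank}X)^{1/2}\|X^\top Y\|_2$, and so
\begin{equation}\label{eq:fid}
\E\F(A_0,B_0)\le n\,(\E\operatorname{rank}X)^{1/2}\Big(\sum_{e_k\in\text{tail}}\lambda_k^2\Big)^{1/2}.
\end{equation}
Here $\E\operatorname{rank}X\le2n/L^2=2h/L$, and by \eqref{eq:peak} the last sum is at most $Ch\lambda_h^2$. Thus $\E\F(A_0,B_0)\le C\sqrt L\,\theta$. By Markov's inequality and \eqref{eq:small}, outside an event of probability at most $CL^{-1/2}$,
\begin{equation}\label{eq:low2}
T\ge T^\hd+2n\tau-L\theta/8-o_P(\theta).
\end{equation}

\emph{Step 5: separating head and tail in $T^*$.} Put $A_0^*=\sum_ia_it_i\otimes t_i$ and $B_0^*=\sum_ib_it_i\otimes t_i$. Let $V$ have columns $\sqrt{a_i}(r_i-\bar r_a)$, so that $VV^\top=nS_a$. Let $V^\hd$ be its head projection, and let $V_0$ have columns $\sqrt{a_i}\,t_i$. Only sample means distinguish $V$ from $V^\hd+V_0$, so $\|V-V^\hd-V_0\|_2^2=O_P(\tau)$.

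Let $I_g$ be the set of indices in group $g$ whose curves are not of type 1. Let $\Pi$ be the orthogonal projection of $\mathbb R^{2n}$ onto the span of the two vectors $(\sqrt{a_i}\,1_{i\in I_g})_i$. For $i\in I_g$, column $i$ of $V^\hd$ is $\sqrt{a_i}$ times a vector that depends only on $g$. The columns of $V_0(I-\Pi)$ vanish outside $I_1\cup I_2$. Hence $V^\hd\{V_0(I-\Pi)\}^\top=0$. Furthermore,
\[
\|V_0\Pi\|_2^2=\sum_{g=1,2}\frac{\|\sum_{i\in I_g}a_it_i\|^2}{\sum_{i\in I_g}a_i}=O_P(\tau).
\]
By \eqref{eq:ay}, $nS_a$ is therefore within distance $O_P(\sqrt\tau)$ of the direct sum $V^\hd(V^\hd)^\top\oplus A_0^*$. The same holds for $b$, and so
\begin{equation}\label{eq:sep}
\sqrt{T^*}\le\{T^{*\hd}+d^2(A_0^*,B_0^*)\}^{1/2}+O_P(\sqrt\tau).
\end{equation}
We have $d^2(A_0^*,B_0^*)=O_P(n\tau)$. On the event \eqref{eq:head}, squaring and using \eqref{eq:small} gives
\[
T^*\le T^{*\hd}+d^2(A_0^*,B_0^*)+o_P(\theta).
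\]

\emph{Step 6: the resampled tail.} For the bootstrap, subadditivity gives
\begin{equation}\label{eq:boot}
d^2(A_0^*,B_0^*)\le\sum_i(\sqrt{a_i}-\sqrt{b_i})^2\|t_i\|^2\le\tfrac32n\tau+O_P(\sqrt n\,\tau).
\end{equation}
Indeed, the number of curves drawn in both resamples is $2n(1-e^{-1/2})^2+o_P(n)$, which exceeds $n/4$ with probability tending to one. Note that $n\tau\ge nh\lambda_h/2=L\theta/2$.

For the permutation test, $\tr(A_0^*+B_0^*)=\tr(A_0+B_0)$. Each new group receives $n/8+o_P(n)$ curves of type 2 from the second sample. These are independent $N(0,4\Sigma_2)$ vectors in dimension at most $h/2+1$. The smallest singular value of an $m\times k$ standard Gaussian matrix is at least $\sqrt m-\sqrt k-O_P(1)$ \citep{ds}. For $L\ge64$ it follows that $A_0^*,B_0^*\succeq\frac n4\Sigma_2$ with probability tending to one. Then $\F(A_0^*,B_0^*)\ge\frac n4\tr\Sigma_2\ge L\theta/8$.

In both cases $d^2(A_0^*,B_0^*)\le2n\tau-L\theta/4+o_P(\theta)$. Combining this with \eqref{eq:head}, \eqref{eq:low2} and Step 5, we find that
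\[
T-T^*\ge(L/8-\sqrt L)\theta-o_P(\theta)
\]
outside an event of probability at most $CL^{-1/2}+o(1)$. For large $L$ this gives $\E\hat p=\PP(T^*\ge T)\le CL^{-1/2}+o(1)$. Markov's inequality completes the proof.
\end{proof}

The laws in this proof depend on $n$ and are not Gaussian. Neither feature is necessary for the bootstrap to fail.

\begin{proposition}\label{prop:gauss}
Let $P_1=P_2$ be Gaussian with $\lambda_k=1/\{k\log^2(k+1)\}$. For either distance, the bootstrap test with $\rho=0$ rejects with probability tending to one.
\end{proposition}

\begin{proof}
Let the head be spanned by the first $h=\lfloor n(\log n)^{-3/2}\rfloor$ eigenfunctions, so that $\tau=\tau_h\sim1/\log n$. Inequalities \eqref{eq:lowT}, \eqref{eq:fid} and \eqref{eq:boot} remain valid. Since $\operatorname{rank}X\le n$, \eqref{eq:fid} gives $\E\F(A_0,B_0)=O\{n(\log n)^{-5/4}\}=o(n\tau)$. Hence $T\ge(2-o_P(1))n\tau$.

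For the head $D\le h$, so Proposition \ref{prop:quad} with $\rho=n^{-3}$, \eqref{eq:diag} and Lemma \ref{lem:U} give $T^{*\hd}=O_P(h)=o_P(n\tau)$. In Step 5, now let $\Pi$ be the projection onto the row space of $V^\hd$. It has rank at most $h$ and is independent of the $t_i$. Given admissible weights and the head,
\[
\E\|V_0\Pi\|_2^2=\tau\sum_ia_i\Pi_{ii}\le\tau\sqrt{2nh}=o(n\tau).
\]
So \eqref{eq:sep} holds with remainder $o_P(\sqrt{n\tau})$, and $T^*\le(3/2+o_P(1))n\tau$. Therefore $\E\hat p\to0$.
\end{proof}

\section{Local power and multiple samples}

\subsection{Comparison with the Hilbert--Schmidt test}

Let $P_1$ and $P_2$ be Gaussian, with covariance operators $\Sigma$ and $\Sigma^{1/2}(I+n^{-1/2}\Theta)\Sigma^{1/2}$, where $\Theta$ is self-adjoint and Hilbert--Schmidt. Put $\delta_{jk}=\Theta_{jk}/\sqrt2$ for $j<k$ and $\delta_{kk}=\Theta_{kk}/2$. Let $w_\alpha$ be the $1-\alpha$ quantile of $W$.

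\begin{corollary}\label{cor:power}
The rejection probability converges to
\begin{equation}\label{eq:power}
\PP\Big[\sum_{j\le k}\omega_{jk}\{(\xi_{jk}+\delta_{jk})^2-1\}>w_\alpha\Big]
\end{equation}
for each of the following tests:
\begin{enumerate}
\item[(i)] the exact permutation test, which permutes the curves themselves, for every $\Sigma$, provided the two means are equal;
\item[(ii)] the ridge tests of Theorem \ref{thm:ridge}, for every $\Sigma$;
\item[(iii)] the tests of Theorem \ref{thm:dich}(a), when $k^2\lambda_k\to0$.
\end{enumerate}
\end{corollary}

\begin{proof}
First let $\Theta=0$. In each case there are constants $c_n$ with two properties. The statistic minus $c_n$ is approximated in probability by $T^{(m)}-\E T^{(m)}$, as $n\to\infty$ and then $m\to\infty$. The resampling distribution, shifted by $c_n$, converges in probability to the law of $W$.

For (ii) and (iii) this was shown in Section \ref{sec:valid}. For (i) take $c_n=\E T$. A permuted sample has the same law as the original one, so \eqref{eq:var} applies to it as well. The argument following \eqref{eq:TU} then goes through unchanged.

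The likelihood ratio of the alternative has second moment $\det(I-\Theta^2/n)^{-n/2}$ under the null, and this is bounded for large $n$. By the Cauchy--Schwarz inequality, both properties persist under the alternative, with the null centring constants. There, the central limit theorem for $T^{(m)}$ holds with $\xi_{jk}$ replaced by $\xi_{jk}+\delta_{jk}$. Letting $m\to\infty$ gives \eqref{eq:power}.
\end{proof}

The Hilbert--Schmidt statistic $n\|S_1-S_2\|_2^2$ has a limit of the same form, with $\phi=1$ and hence with weights $4\lambda_j\lambda_k$. For the two distances studied here, $\omega_{kk}=\lambda_k$. A relative change $\Theta_{kk}$ in the $k$th eigenvalue thus shifts the mean of the limit by $\lambda_k\Theta_{kk}^2/4$, whereas the Hilbert--Schmidt shift is $\lambda_k^2\Theta_{kk}^2$. As $k$ grows, a shift comparable with the null standard deviation requires $\Theta_{kk}$ of order $\lambda_k^{-1/2}$ in the first case and $\lambda_k^{-1}$ in the second. This quantifies the sensitivity to differences in shape that was seen in the simulations of \citet{pigoli} and \citet{cabassi}. By (i) and (ii), the ridge retains all of this local power.

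\subsection{Global and pairwise tests}

Suppose now that there are $q$ groups of $n$ curves. The global statistic is the maximum of the pairwise statistics. It is calibrated by permuting all $qn$ residuals, or by drawing $q$ bootstrap samples of size $n$ from them.

\begin{corollary}
Suppose that the $q$ groups have a common law in $\mathcal P(\Sigma,\kappa)$, up to their means. The rejection probability of the global test tends to $\alpha$ if $\rho=0$ and $k^2\lambda_k\to0$. It tends to $\alpha$ for every $\Sigma$ if $\rho=\rho_n$ is as in Theorem \ref{thm:ridge}.
\end{corollary}

\begin{proof}
Section \ref{sec:quad} applies to $qn$ curves, with constants that also depend on $q$. Let $w^{gg'}$ be the difference between the weights of groups $g$ and $g'$. For the original labels and for both resampling schemes, $n^{-1}\sum_i(w_i^{gg'})^2=2+O_P(n^{-1/2})$. So \eqref{eq:TU} holds with a single constant $c_n$ for all pairs.

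The inner products $n^{-1}\sum_iw_i^{gg'}w_i^{ff'}$ have the same limits for the original and the resampled weights. Those between the original labels and a resample, or between independent resamples, tend to zero. As in Section \ref{sec:valid}, the centred maxima for the data and for two resamples converge to independent copies of one variable. This variable is a maximum of finitely many continuous variables, so it is continuous, and the conclusion follows in the same way.
\end{proof}

When the groups may have different laws, Algorithm \ref{algo} can be run separately on each pair. Under Theorem \ref{thm:dich}(a) or Theorem \ref{thm:ridge}, the $p$-value of each true pairwise hypothesis is asymptotically uniform. Holm's step-down adjustment then controls the family-wise error rate asymptotically.

\section{Conclusions and further developments}

For Gaussian curves, the square root and Procrustes statistics have an explicit limit law for every covariance operator. The leading principal components determine their fluctuations. Their mean, however, depends on components whose index is comparable with the sample size. Resampling reproduces the contribution of those components uniformly over the moment classes precisely when it is negligible, that is, when $k^2\lambda_k\to0$. A ridge of order $n^{-1/3}$ suppresses it in all cases and leaves the local power unchanged. This supports the use of the ridge when the curves are rough or their smoothness is unknown.

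Some questions remain. Theorem \ref{thm:dich} characterizes the size of the tests over a class of laws. It does not decide whether the bootstrap without a ridge is consistent for each individual law, and in particular for Brownian motion itself. We have also assumed balanced samples and eighth moments. Finally, the results are asymptotic, and the choice of the ridge in small samples deserves a numerical study.

\end{document}
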